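\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title[Degeneracy and exceptional polynomials]{Degeneracy, superintegrability and a spectral characterization of exceptional polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that exceptional orthogonal polynomials can be recognized from energy levels alone. For analytic, dihedrally invariant deformations of the angular part of the Tremblay--Turbiner--Winternitz Hamiltonian with rational $k$, the multiplicities of the levels are unbounded if and only if the wave functions are products of Laguerre and exceptional Jacobi polynomials. The system is then superintegrable. When both Jacobi parameters are integers the statement fails for general analytic deformations, and we prove it for rational ones that are bounded at infinity. We also prove that a regular rational potential on the line whose high levels are equidistant is a Darboux transform of the oscillator by Hermite polynomials. No integrals of motion, ladder operators or polynomial eigenfunctions are assumed.
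\end{abstract}
\pacs{02.30.Gp, 02.30.Hq, 02.30.Ik, 02.30.Zz, 03.65.Ge}
\ams{34A55, 34M40, 33C47, 81Q60, 81R12}

\section{Introduction}

Additional integrals of motion make energy levels degenerate. Whether a large degeneracy must, conversely, come from such integrals is a question that goes back to Jauch and Hill \cite{JH}. In this paper we answer it for two classes of separable systems and identify the potentials that occur. They are exactly those built from exceptional orthogonal polynomials.

A Hamiltonian $H$ in the plane which separates variables has a second-order integral $L$. We call $H$ superintegrable if there is a further differential operator $Y$ with
\be [H,Y]=0,\qquad [L,Y]\neq0. \ee
We refer to \cite{MPW} for a review. A basic example is the Tremblay--Turbiner--Winternitz (TTW) system \cite{TTW}, which is superintegrable for every rational value of its parameter $k$ \cite{KKM}.

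Exceptional orthogonal polynomials are complete orthogonal systems of eigenpolynomials of a second-order operator in which finitely many degrees are missing \cite{GKM}. Post, Tsujimoto and Vinet \cite{PTV} used the $X_1$ Jacobi polynomials to deform the TTW potential while keeping its degeneracy and its superintegrability. Cartesian counterparts were given in \cite{MQ}. The systematic study of higher-order integrals in polar coordinates has also produced potentials expressed through the sixth Painlev\'e transcendent \cite{EWY,MaPo,MaPa}. On the side of special functions, every exceptional system is a Darboux transform of a classical one \cite{GGM}, and the Jacobi case has been classified in detail \cite{GGMJ}. These results start from integrals of motion, ladder operators or polynomial eigenfunctions.

Our only input is the spectrum, which by itself is normally far from enough. The harmonic oscillator, for instance, has an infinite-dimensional family of smooth isospectral deformations \cite{MT}. For rational potentials more rigidity can be expected. Chalykh and Veselov \cite{CV} proved that the only rational isochronous potentials of classical mechanics are the harmonic and isotonic oscillators. In quantum mechanics there are further rational potentials with equidistant high levels \cite{DEK,Adler}, and they lead to the exceptional Hermite polynomials \cite{GGrM}. Oblomkov \cite{Obl} characterized them by the absence of monodromy in the complex domain. We show that the spectrum already forces this absence.

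Several tools are borrowed. The passage from spectral data to an intertwining operator follows the Borg--Marchenko uniqueness argument and its version for finitely many changed data \cite{Borg,Hoch,Mar}. We use the Floquet series of Gasymov \cite{Gas}, and relations between recessive solutions in the manner of Sibuya and Voros \cite{Sib,Vor}. The new step is to show that an exactly solvable spectrum also determines the norming constants, up to a rational factor.

The paper is organized as follows. Section 2 introduces the Hamiltonians and states the results. Section 3 establishes a dichotomy for the angular spectrum. Sections 4 and 5 recover the exceptional Jacobi and Hermite polynomials from the spectrum. Section 6 treats degeneracy and superintegrability, and section 7 contains concluding remarks.

\section{A class of separable Hamiltonians}

Let $k,\omega>0$ and $\alpha,\beta\geq0$, and let $w$ be a real function, analytic on $[-1,1]$. In the sector $0<\phi<\pi/2k$ consider
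\be\label{H} H_k=-\frac12\nabla^2+\frac12\omega^2r^2+\frac{k^2}{2r^2}S(k\phi), \ee
where
\be\label{S} S(\theta)=\frac{\alpha^2-\frac14}{\sin^2\theta}+\frac{\beta^2-\frac14}{\cos^2\theta}+w(\cos2\theta). \ee
The TTW system is the case $w=0$. In the system of \cite{PTV}, $w$ is rational with one double pole and vanishes at infinity.

The angular operator is $L=-\partial_\theta^2+S$ on $(0,\pi/2)$. We take the Friedrichs extension, so that eigenfunctions behave at both ends like
\[ G(\theta)=(\sin\theta)^{\alpha+1/2}(\cos\theta)^{\beta+1/2}. \]
Its eigenvalues are $\lambda_0<\lambda_1<\cdots$. Put $\gamma=\alpha+\beta+1$ and $x=\cos2\theta$. The operator $L_0$ with $w=0$ has eigenvalues $(2n+\gamma)^2$, so the min--max principle gives
\be\label{minmax} |\lambda_n-(2n+\gamma)^2|\leq\max_{[-1,1]}|w|. \ee
When discussing $H_k$ we assume $\lambda_0\geq0$, which excludes a fall to the centre. Its levels are then
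\be\label{levels} E_{m,n}=\omega\,(2m+k\sqrt{\lambda_n}+1),\qquad m,n\geq0. \ee

\subsection{The polar case}

We use the following condition.
\begin{itemize}
\item[(R)] At least one of $\alpha,\beta$ is not an integer, or $w$ is rational and bounded at infinity.
\end{itemize}

\begin{theorem}\label{thJ}
Under condition {\rm(R)} the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\lambda_n=(2n+\gamma)^2$ for infinitely many $n$.
\item[\rm(b)] $\lambda_n=(2n+\gamma)^2$ for all large $n$.
\item[\rm(c)] $w$ is rational, $w(\infty)=0$, and all eigenfunctions of $L$ have the form $G\,\widehat P_n(x)/\tau(x)$. Here $\tau$ is a fixed real polynomial without zeros on $[-1,1]$, and the $\widehat P_n$ are polynomials with $\deg\widehat P_n=n+\deg\tau$ for large $n$.
\end{itemize}
When they hold, there is a differential operator $\cD\neq0$ in $\theta$ with $L\cD=\cD L_0$.
\end{theorem}

Statement (c) says that the $\widehat P_n$ are exceptional Jacobi polynomials with weight $(1-x)^\alpha(1+x)^\beta/\tau^2$. Unless $\alpha$ and $\beta$ are both integers, the rationality of $w$ is part of the conclusion.

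\begin{theorem}\label{thP}
Assume {\rm(R)}, and let $d(E)$ be the multiplicity of the level $E$ of $H_k$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\limsup_{E\to\infty}d(E)/E>0$.
\item[\rm(ii)] $k$ is rational and $d(E)$ is unbounded.
\item[\rm(iii)] $k$ is rational and the angular wave functions are given by exceptional Jacobi polynomials as in theorem \ref{thJ}{\rm(c)}.
\end{itemize}
When they hold, $H_k$ is superintegrable.
\end{theorem}

For rational $k$ there is thus no intermediate behaviour: the multiplicities are either bounded or attain the linear growth of the TTW system. Section 6.2 shows that (R) cannot be dropped.

\subsection{The Cartesian case}

\begin{theorem}\label{thH}
Let $V$ be a real rational function without real poles, with $V\to+\infty$ as $x\to\pm\infty$. Let $E_0<E_1<\cdots$ be the eigenvalues of $-\partial_x^2+V$ on $\R$. Suppose that, for some $N\geq1$, the difference $E_{n+N}-E_n$ is constant for large $n$. Then, after a translation and scaling of $x$,
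\be\label{VH} V=x^2+c-2\,\partial_x^2\log W(H_{n_1},\dots,H_{n_l}), \ee
where $c$ is a constant and $W$ is a Wronskian of Hermite polynomials.
\end{theorem}

Conversely, the regular potentials \eref{VH} have equidistant high levels, and their eigenfunctions are given by exceptional Hermite polynomials \cite{Adler,GGrM}. The consequence for planar systems is drawn in section 6.3.

\section{The angular spectrum}

Fix $\epsilon>0$ such that $w(\cos2\theta)$ is holomorphic near the strip $|\im\theta|\leq\epsilon$. On the line $\Lambda=\{\im\theta=\epsilon\}$ the potential $S$ is analytic and $\pi$-periodic. Let $M(\lambda)$ be the map $f(\theta)\mapsto f(\theta+\pi)$ on the solutions of $Lf=\lambda f$ along $\Lambda$, and put $\Delta(\lambda)=\Tr M(\lambda)$. We write $\lambda=\kappa^2$.

Suppose that there is a nonzero solution
\[ (\sin\theta)^{\mu+1/2}(\cos\theta)^{\nu+1/2}F(\cos2\theta) \]
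with $F$ holomorphic near $[-1,1]$. Then $F$ extends to the ellipse traced by $\cos2\theta$ on $\Lambda$, because the equation has no further singularities inside it. The solution is an eigenvector of $M$ with eigenvalue $\rme^{-\rmi\pi(\mu+\nu+1)}$. Since $\det M=1$,
\be\label{floq} \Delta(\lambda)=2\cos\pi(\mu+\nu+1). \ee
In particular $\Delta(\lambda_n)=2\cos\pi\gamma$. By \eref{minmax},
\[ \varepsilon_n:=\sqrt{\lambda_n}-2n-\gamma=O(1/n). \]

\begin{proposition}\label{dich}
Either $\varepsilon_n$ is strictly monotone for large $n$, or
\be\label{free} \Delta(\lambda)=2\cos\pi\sqrt\lambda\quad\mbox{for all }\lambda \ee
and $\varepsilon_n=0$ for large $n$.
\end{proposition}

\begin{proof}
For a smooth periodic potential, the WKB expansion \cite[ch.~1]{Mar} gives an odd formal series $p(\kappa)=\sum_{j\geq0}p_j\kappa^{-2j-1}$ such that
\be\label{wkbD} \Delta(\kappa^2)\sim2\cos\pi(\kappa+p(\kappa)) \ee
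to all orders as $\kappa\to+\infty$. Put $\kappa=\sqrt{\lambda_n}$. The function $\cos\pi(\gamma+t)-\cos\pi\gamma$ vanishes to order at most two at $t=0$, so $\varepsilon_n\sim-p(\sqrt{\lambda_n})$ to all orders. Hence $\varepsilon_n$ has an asymptotic series in $1/n$. If $p\neq0$, this series is nonzero and has no constant term. Then $\varepsilon_{n+1}-\varepsilon_n$ has a fixed sign for large $n$.

Suppose that $p=0$, and put $v(t)=S(t+\rmi\epsilon)$. The equation $-f''+vf=\kappa^2f$ has the solution
\[ \rme^{\rmi\kappa t}+\int_{-t}^tK(t,s)\rme^{\rmi\kappa s}\rmd s \]
with Cauchy data $(1,\rmi\kappa)$ at $t=0$. Here $K(t,s)=J(\frac{t+s}2,\frac{t-s}2)$ and
\[ J(a,b)=\frac12\int_0^av(s)\rmd s+\int_0^a\!\!\int_0^bv(s+s')J(s,s')\,\rmd s'\rmd s, \]
see \cite[section 1.2]{Mar}. As $v$ is holomorphic in a strip, the iteration for $J$ converges in a complex neighbourhood of $\R^2$, so $K$ is analytic. Form the cosine and sine solutions and use $\kappa^{-1}\sin\kappa t=\int_0^t\cos\kappa s\,\rmd s$. This gives
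\[ \Delta(\kappa^2)=2\cos\pi\kappa+\int_0^\pi A(t)\cos\kappa t\,\rmd t \]
with $A$ analytic on $[0,\pi]$. By \eref{wkbD} the integral decays faster than every power of $\kappa$. Repeated integration by parts shows that all derivatives of $A$ vanish at $\pi$. Thus $A=0$, which is \eref{free}. Finally, \eref{free} puts $\sqrt{\lambda_n}$ in the discrete set $\pm\gamma+2\Z$, so $\varepsilon_n=0$ for large $n$.
\end{proof}

A strictly monotone sequence takes the value zero at most once. Therefore (a), (b) and \eref{free} are equivalent, even without condition (R).

\section{Exceptional Jacobi polynomials}

In this section we assume \eref{free}. A superscript $0$ marks quantities belonging to $L_0$, which also satisfies \eref{free}. We write $W(f,g)=fg'-f'g$.

Let $\mu=\alpha$, or $\mu=-\alpha$ if $\alpha\notin\Z$. Since $S$ is even, there is a solution $y_\mu=\theta^{\mu+1/2}(1+O(\theta^2))$ whose second factor is an even power series. It is entire in $\lambda$. Define $z_\nu$ in the same way at $\theta=\pi/2$, with $\nu=\pm\beta$. We abbreviate $y=y_\alpha$ and $z=z_\beta$. For large $n$ the eigenvalues of $L$ and $L_0$ agree, and at $\lambda=\lambda_n$ we have
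\[ z=c_ny,\qquad z^0=c_n^0y^0. \]

\begin{proposition}\label{norm}
Under {\rm(R)} there is a rational function $\varrho\neq0$ such that $c_n=\varrho(\lambda_n)c_n^0$ for large $n$.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Non-integer parameters}

For fixed $\theta\in(0,\pi/2)$ and $\kappa\to\infty$ with $|\arg\kappa|\leq\pi/2$,
\be\label{bessel}\fl y_\mu=\frac{\Gamma(\mu+1)}{\sqrt\pi}\left(\frac2\kappa\right)^{\mu+1/2}\left[\cos\left(\kappa\theta-\frac{\pi\mu}2-\frac\pi4\right)+O\left(\frac{\rme^{|\im\kappa|\theta}}{|\kappa|}\right)\right], \ee
and the corresponding formula holds for the derivative. To see this for either sign of $\mu$, put $t=|\kappa|\theta$. The equation becomes Bessel's equation with an even analytic perturbation of size $O(|\kappa|^{-2})$. The Frobenius series shows that the rescaled Cauchy data at $t=1$ change by $O(|\kappa|^{-2})$. On $1\leq t\leq|\kappa|\theta$ the perturbation has $L^1$ norm $O(1/|\kappa|)$, and variation of constants gives \eref{bessel}. The same applies to $z_\nu$. In particular, $c_n/c_n^0\to1$.

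It follows that $\chi_{\mu\nu}=W(y_\mu,z_\nu)$ satisfies
\be\label{chi} \chi_{\mu\nu}=C_{\mu\nu}\,\kappa^{-\mu-\nu}\left[\cos\frac\pi2(\kappa-\mu-\nu)+O\left(\frac{\rme^{\pi|\im\kappa|/2}}{|\kappa|}\right)\right], \ee
with $C_{\mu\nu}\neq0$ independent of $w$. By Rouch\'e's theorem its large zeros are simple, and there is one at $\kappa=2n+\mu+\nu+1+o(1)$ for each large $n$. At each zero \eref{floq} holds, so by \eref{free} the term $o(1)$ is eventually zero. Thus $\chi_{\mu\nu}/\chi^0_{\mu\nu}$ has finitely many zeros and poles. It tends to $1$ on the circles $|\kappa|=2n+\mu+\nu$. Hence
\be\label{ratchi} \chi_{\mu\nu}/\chi^0_{\mu\nu}\ \mbox{ is a rational function of }\lambda. \ee

If $\alpha\notin\Z$, then $\chi_{-\alpha,\beta}(\lambda_n)=c_nW(y_{-\alpha},y_\alpha)=2\alpha c_n$, and likewise for $L_0$. Proposition \ref{norm} follows from \eref{ratchi}. If $\beta\notin\Z$, we use $\chi_{\alpha,-\beta}$ in the same way.

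\subsection{Integer parameters}

Now let $\alpha,\beta\in\Z$, and let $w$ be rational and bounded at infinity. The second solutions at both ends are logarithmic. Regard $f/G$ as a function of $x$. Its monodromies about $x=1$ and $x=-1$ act by
\[ f\mapsto f+\ell_+(\lambda)W(y,f)\,y,\qquad f\mapsto f+\ell_-(\lambda)W(z,f)\,z, \]
where $\ell_\pm$ are polynomials by the Frobenius recursion. Their product $T$ equals $(-1)^\gamma M^{\pm1}$. With $\chi=\chi_{\alpha\beta}$, taking traces gives
\be\label{ell} \ell_+\ell_-\chi^2=2-2(-1)^\gamma\cos\pi\kappa=\ell_+^0\ell_-^0(\chi^0)^2. \ee
In particular $\ell_\pm\neq0$.

\begin{lemma}\label{scalar}
$T(\lambda_n)=I$ for all large $n$.
\end{lemma}

Assume the lemma for the moment. At $\lambda_n$ we have $Tf=f+(\ell_++c_n^2\ell_-)W(y,f)y$, so $c_n^2=-\ell_+/\ell_-$. The same holds for $L_0$. By \eref{ell},
\[ \left(\frac{c_n}{c_n^0}\right)^2=\frac{\ell_+\ell_-^0}{\ell_-\ell_+^0}=\left(\frac{\ell_+\chi}{\ell_+^0\chi^0}\right)^2\quad\mbox{at }\lambda=\lambda_n, \]
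where the last quotient is understood as the rational function given by \eref{ratchi}. Since $c_n/c_n^0\to1$, the sign of the square root is eventually constant. This proves proposition \ref{norm}.

To prove the lemma we need some consequences of the Phragm\'en--Lindel\"of principle \cite[ch.~I]{Lev}. Let $f(\xi)$ be holomorphic and of exponential type for large $\xi$ in each closed subsector of an open sector. Its indicator is
\[ h(\varphi)=\limsup_{R\to\infty}R^{-1}\log|f(R\rme^{\rmi\varphi})|. \]
\begin{itemize}
\item[(P1)] If $h=-\infty$ in one direction, then $f=O(\rme^{-C|\xi|})$ for every $C$ on every closed subsector. If moreover the opening exceeds $\pi$, then $f=0$. Otherwise $h$ is finite and continuous, and $h''+h\geq0$ as a distribution.
\item[(P2)] A continuous function $h\leq0$ with $h''+h\geq0$ on an open arc longer than $\pi$ vanishes identically.
\end{itemize}
For (P2), testing against a sine gives $h(\varphi)+h(\varphi+\pi)\geq0$, so $h$ has a zero. Since $h''\geq-h\geq0$, it is a convex function with an interior maximum.

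\medskip\noindent{\it Proof of lemma \ref{scalar}.} We express $\Delta$ as a sum of contributions of the poles of $S$ and show that the poles above $\Lambda$ cannot contribute.

{\it Step 1: bases of solutions.} Put $\xi=\sqrt{\lambda-w(\infty)}$ and $\zeta=\theta-\rmi\epsilon$. For $\pm\im\theta$ large there are solutions
\[ f^\pm=\rme^{\pm\rmi\xi\zeta}\Big(1+\sum_{n\geq1}a_n^\pm(\xi)\rme^{\pm2\rmi n\zeta}\Big). \]
They are holomorphic in $\xi$ away from the negative integers.

The poles of $S$ form a discrete periodic set in a horizontal band. Choose a small $\varphi_0$ such that no line of direction $\rmi\rme^{-\rmi\varphi_0}$ contains two of them. The lines of this direction through the poles cut the plane into strips. Number the strips from left to right, and let $\zeta_j$ be the pole between strips $j$ and $j+1$. Call it upper or lower according to the sign of $\im\zeta_j$. Let $f_j^\pm$ be the continuation of $f^\pm$ through strip $j$.

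Take a point in strip $j$, and suppose that $\delta>0$ is small. The rays from this point in the directions $\pm\rmi\rme^{-\rmi\varphi}$, $|\varphi-\varphi_0|\leq\delta$, then meet no pole. Along such a ray $S-w(\infty)$ is integrable, and the Volterra equation for $\rme^{\mp\rmi\xi\zeta}f^\pm$ has a kernel of size $O(1/\xi)$ when $|\arg\xi-\varphi|\leq\pi/2$. Therefore
\be\label{jost} f_j^\pm=\rme^{\pm\rmi\xi\zeta}(1+O(1/\xi)),\qquad (f_j^\pm)'=\pm\rmi\xi\rme^{\pm\rmi\xi\zeta}(1+O(1/\xi)) \ee
in the sector $\Sigma:\ |\arg\xi-\varphi_0|\leq\pi/2+\delta$. The essential point is that $\Sigma$ has opening greater than $\pi$. One value of $\delta$ serves for a chosen point in each strip. It also serves for $f^+$ at $\zeta_j\pm s$ if $\zeta_j$ is upper, and for $f^-$ at $\zeta_j\pm s$ if $\zeta_j$ is lower, for all small $s>0$.

Let $\cA$ be the ring of functions holomorphic for large $\xi\in\Sigma$ that are $O(\rme^{s|\xi|})$ for every $s>0$. It is an integral domain. The exponentials $\rme^{\rmi\sigma\xi}$, $\sigma\in\C$, are linearly independent over $\cA$. Indeed, in a relation with nonzero coefficients, choose an interior ray on which one exponential strictly dominates. Its coefficient has negative indicator on that ray, which contradicts (P1) and (P2).

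{\it Step 2: transition matrices.} Continue all solutions along $\Lambda$ and write $(f_{j+1}^+,f_{j+1}^-)=(f_j^+,f_j^-)C_j$. If $\zeta_j$ is upper, then $f_{j+1}^-=f_j^-$. If it is lower, then $f^+_{j+1}=f^+_j$. We claim that in these two cases, respectively,
\be\label{Cj} C_j=\left(\begin{array}{cc}a_j&0\\ b_j\rme^{2\rmi\xi\zeta_j}&1\end{array}\right),\qquad C_j=\left(\begin{array}{cc}1&b_j\rme^{-2\rmi\xi\zeta_j}\\0&a_j\end{array}\right), \ee
with $a_j=1+O(1/\xi)$ and $b_j\in\cA$.

The estimate for $a_j$ follows from $W(f_j^+,f_j^-)=-2\rmi\xi(1+O(1/\xi))$. For an upper pole, the off-diagonal entry is $W(f_j^+,f_{j+1}^+)/W(f_j^+,f_j^-)$. Apply \eref{jost} to $f_j^+$ at $\zeta_j-s$ and to $f_{j+1}^+$ at $\zeta_j+s$. Transport one of them along the lower semicircle of radius $s$. By Gronwall's inequality this costs a factor $O(\rme^{\pi s|\xi|})$ in the Cauchy data $(f,f'/\xi)$. Hence $b_j=O(\rme^{(\pi+2)s|\xi|})$ for every small $s$. Lower poles are treated in the same way.

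{\it Step 3: the trace.} If there are $J$ poles in a period, then
\be\label{trace} \Delta=\Tr\left[C_1\cdots C_J\,\mathrm{diag}(\rme^{-\rmi\pi\xi},\rme^{\rmi\pi\xi})\right]. \ee
For a nonzero finite sum $\sum_\sigma g_\sigma\rme^{\rmi\sigma\xi}$ with $g_\sigma\in\cA$, call the largest $\im\sigma$ with $g_\sigma\neq0$ its height. By step 1 the height is well defined, and it is additive under products. By \eref{free}, $\Delta$ has height zero.

Suppose that $b_j\neq0$ for some upper pole and for some lower pole. The factors with $b_j=0$ are diagonal. Group the others into maximal runs of upper or of lower poles, and start the period between two runs. The product over a run is triangular, with diagonal entries $1+O(1/\xi)$. Its off-diagonal entry is nonzero and has positive height, because the $\zeta_j$ are distinct. The runs alternate, so the expansion of \eref{trace} contains exactly one term that includes the off-diagonal entries of all of them. This term has positive height, and every other term has smaller height. This is a contradiction. Thus $b_j=0$ for all upper poles or for all lower poles.

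{\it Step 4: conclusion.} The point $\theta=0$ is a lower pole. If its $b_j$ vanished, $f^-_{j+1}$ would be an eigenvector of the monodromy about $\theta=0$. It would then be proportional to $y$ whenever $\ell_+(\lambda)\neq0$. This is impossible for large real $\lambda$: at a real point of strip $j+1$ in $(0,\pi/2)$, the solution $y$ is real, whereas $(f_{j+1}^-)'/f_{j+1}^-=-\rmi\xi+O(1)$.

Hence $b_j=0$ for all upper poles. All the $f_j^+$ are then proportional along $\Lambda$, and they are eigenvectors of $M$. By the same reality argument they are independent of $y$. At $\lambda=\lambda_n$ the solution $y$ is also an eigenvector, with eigenvalue $(-1)^\gamma$. Since $\det M=1$, we get $M=(-1)^\gamma I$. \hfill$\square$

\subsection{The intertwining operator}

With $\varrho$ as in proposition \ref{norm}, define
\be\label{ab} a=\frac{\varrho\,y\,(z^0)'-z\,(y^0)'}{\chi^0},\qquad b=\frac{z\,y^0-\varrho\,y\,z^0}{\chi^0}. \ee
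Then
\[ ay^0+b(y^0)'=\varrho y,\qquad az^0+b(z^0)'=z. \]
The numerators in \eref{ab} vanish at all large zeros of $\chi^0$, and these zeros are simple. By \eref{bessel} and \eref{chi}, $a$ and $b$ grow at most polynomially on the circles $|\kappa|=2n+\alpha+\beta$. So they are rational in $\lambda$, of bounded degree, with a common denominator $Q(\lambda)$ independent of $\theta$. Write $Qa=\sum a_j(\theta)\lambda^j$ and $Qb=\sum b_j(\theta)\lambda^j$, and set
\[ \cD=\sum_j(a_j+b_j\partial_\theta)L_0^j. \]
Then
\be\label{Dy} \cD y^0=Q\varrho\,y,\qquad \cD z^0=Q\,z. \ee
The operator $L\cD-\cD L_0$ annihilates eigenfunctions for infinitely many $\lambda$, so it is zero. Comparing top-order terms shows that the leading coefficient of $\cD\neq0$ is constant.

It remains to prove (c). Write $G^{-1}\cD G=\sum_{j\leq N}e_j(x)\partial_x^j$. By \eref{Dy}, this operator maps the functions $y^0/G$, which are holomorphic at $x=1$, to functions holomorphic there. Cramer's rule for $N+1$ values of $\lambda$ shows that the $e_j$ are meromorphic at $x=1$. The same holds at $x=-1$.

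The kernel of $\cD$ is finite-dimensional and invariant under $L_0$, so it is annihilated by a polynomial in $L_0$. After division by $G$, its elements therefore solve a Fuchsian equation with singular points $\pm1$ and $\infty$ only. Now $e_N$ is a constant multiple of $(1-x^2)^{N/2}$, and each $e_j/e_N$ is a ratio of Wronskian minors of a basis of the kernel. Hence $e_j$ continues meromorphically along every path avoiding $\pm1$. Loops near $[-1,1]$ generate the fundamental group of $\C\setminus\{\pm1\}$, so $e_j$ is single-valued on $\C$. Near infinity it is a single-valued quotient of finite sums of terms $x^\rho(\log x)^i$ with coefficients meromorphic at $\infty$. Comparing coefficients shows that $e_j$ is meromorphic at $\infty$ as well. Thus all the $e_j$ are rational. The identity $w\cD=[\cD,L_0]$ shows that $w$ is rational.

Let $\lambda_n$ be any eigenvalue, and let $Q\varrho$ vanish there to order $i\geq0$. Differentiating \eref{Dy} $i$ times shows that the eigenfunction $y$ is a multiple of $\cD\,\partial_\lambda^iy^0$. The function $y/G$ is holomorphic near $[-1,1]$, so the preceding argument shows that it is rational. Its poles lie off $[-1,1]$, among those of the $e_j$, and their orders are bounded independently of $n$. This provides $\tau$ and the $\widehat P_n$.

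If $\widehat P_n/\tau$ behaves like $x^{j_n}$ at infinity, the differential equation shows that $w(\infty)$ is finite and
\be\label{inf} \lambda_n=(2j_n+\gamma)^2+w(\infty). \ee
With (b) this reads $4(n-j_n)(n+j_n+\gamma)=w(\infty)$ for large $n$. Since $j_n\geq-\deg\tau$, it forces $j_n=n$ and $w(\infty)=0$. So (b) implies (c). Conversely, (c) and \eref{inf} give (b). Theorem \ref{thJ} is proved.

\section{Exceptional Hermite polynomials}

We turn to theorem \ref{thH}. The counting function of the eigenvalues grows linearly, so by Weyl's law $V$ grows quadratically. After a scaling, a translation and the subtraction of a constant,
\[ V=x^2+v(x),\qquad v=O(1/x),\qquad E_{n+N}-E_n=2N. \]
The normalized Hermite functions $\psi_n$ satisfy $\|v\psi_n\|\to0$. Hence the distance from $2n+1$ to the spectrum tends to zero. The upper part of the spectrum is periodic, with $N$ points in each period of length $2N$. It therefore consists exactly of the large odd integers.

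\subsection{Recessive solutions}

Let the disc $|x|<R$ contain all poles of $v$. For $j\in\Z$, let $y_j$ be the solution of $-y''+Vy=Ey$ on the universal cover of $|x|\geq R$ with
\[\fl y_j\sim(\rme^{-\rmi j\pi/2}x)^{((-1)^jE-1)/2}\exp\left(-(-1)^jx^2/2\right),\qquad |\arg x-j\pi/2|<3\pi/4. \]
We continue $y_j$ to $\arg x=0$ and regard it as a solution on $\R$. For a solution $f$ on $\R$, let $Mf$ be the solution on $\R$ obtained by continuing $f$ from $R$ to $-R$ along the upper semicircle. Then $\det M=1$, and $M$ is entire in $E$ and of exponential type in $\kappa=\sqrt E$. The solutions that decay at $+\infty$ and at $-\infty$ are $y_0$ and $My_2$.

For $v=0$ the $y_j$ are parabolic cylinder functions $u_j$, and $M=I$. Put
\[ g_j=u_j(0)=\frac{\sqrt\pi}{\Gamma((3-(-1)^jE)/4)},\qquad \hat y_j=\frac{y_j}{g_j},\qquad \hat u_j=\frac{u_j}{g_j}. \]
Let $\Sigma_j$ be the $E$-plane slit along $(-1)^j\R_+$. All estimates below are for large $E$ on closed subsectors. We write $f\approx g$ if $f-g=O(\rme^{-C|\kappa|})$ for every $C$. For solutions, such estimates refer to the Cauchy data at $x=0$.

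We use two standard consequences of the Liouville--Green error bounds \cite[ch.~6]{Olv}.

First, suppose that the ray from a fixed point $x_0$ in the direction $\rmi^j$ contains no pole. For $E\in\Sigma_j$ this ray is progressive, and $\int|v|\,|x^2-E|^{-1/2}|\rmd x|\to0$ along it. So, when $y_j$ is continued inwards along the ray, we have at $x_0$
\be\label{LG} \hat y_j\sim\hat u_j\sim\rme^{\rmi\kappa x_0},\qquad \hat y_j'\sim\hat u_j'\sim\rmi\kappa\rme^{\rmi\kappa x_0}, \ee
where the root $\kappa$ is chosen with $\im(\rmi^j\kappa)>0$. Transport along a bounded path then shows that $\hat y_j$ has exponential type in $\kappa$ on $\Sigma_j$.

Second, $y_j$ is entire of finite order in $E$. This follows by applying the error bound beyond $|x|=R+2|\kappa|$ and Gronwall's inequality on the rest of the path.

Define
\[ \rho=\frac{W(y_0,My_2)}{W(u_0,u_2)},\qquad \sigma_j=\frac{W(y_{j-1},y_{j+1})}{W(u_{j-1},u_{j+1})}. \]
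Applying \eref{LG} on straight lines gives $\rho\to1$ in $\Sigma_0$ and $\sigma_j\to1$ in $\Sigma_{j+1}$. The numerator and denominator of $\rho$ have simple zeros, at the eigenvalues of the two operators. So $\rho$ has finite order and finitely many zeros and poles. The Phragm\'en--Lindel\"of principle in a narrow sector about $\R_+$ shows that $\rho$ is rational.

The behaviour at $x=\infty$ gives exactly
\be\label{adj} W(y_j,y_{j+1})=W(u_j,u_{j+1})=2\,\rmi^{-j}\rme^{\rmi\pi((-1)^jE+1)/4}. \ee
For non-real $E$, Stirling's formula gives $|g_jg_{j+1}|\asymp|\kappa|^{-1}\rme^{\pi|\im E|/4}$. Thus, when $(-1)^j\im E>0$, we have $W(\hat y_j,\hat y_{j+1})\approx0$, while $W(\hat y_{j-1},\hat y_j)$ and $W(\hat y_{j+1},\hat y_{j+2})$ have size $|\kappa|$.

Insert this in the identity
\[ W(y_j,y_{j-1})\,y_{j+1}=W(y_{j+1},y_{j-1})\,y_j+W(y_j,y_{j+1})\,y_{j-1}. \]
We find $\hat y_{j+1}\approx\sigma_j\vartheta\,\hat y_j$, where $\vartheta$ does not depend on $v$. Taking $v=0$ and $x=0$ shows that $\vartheta\approx1$. The triple $y_j,y_{j+1},y_{j+2}$ gives in the same way $\hat y_j\approx\sigma_{j+1}\hat y_{j+1}$. Hence
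\be\label{glue} \hat y_{j+1}\approx\sigma_j\hat y_j,\qquad \sigma_j\sigma_{j+1}\approx1\qquad\mbox{if }(-1)^j\im E>0. \ee

\subsection{The monodromy}

\begin{proposition}\label{MI}
$M=I$ for all $E$.
\end{proposition}

\begin{proof}
In $\Sigma_1$ consider the analogues of the transmission and reflection amplitudes,
\[ A=\frac{W(y_1,My_3)}{W(u_1,u_3)},\qquad B=\frac{W(y_1,My_1)}{W(u_1,u_3)}. \]
Both have exponential type in $\kappa$. For real $E$ we have $\overline{y_1}=y_{-1}$, $\overline{My_1}=My_3$ and $u_3=u_{-1}=\overline{u_1}$ on $\R$. The Pl\"ucker identity for $y_1,y_{-1},My_1,My_3$ then reads
\be\label{unit} |A|^2-\sigma_0\sigma_2=|B|^2. \ee
By \eref{glue}, $A\approx\sigma_0\sigma_2\rho$ for $\im E>0$. Since $\rho$ is rational, both sides have exponential type on all of $\Sigma_1$, and (P1) extends the relation to $\Sigma_1$. So for $E>0$,
\be\label{B2} |B|^2\approx\sigma_0\sigma_2\,\Phi,\qquad \Phi=\sigma_0\sigma_2\rho^2-1. \ee

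Choose $s>0$ smaller than the distance of the poles from $\R$. For $\kappa>0$, \eref{LG} shows that the Cauchy data $(f,f'/\kappa)$ of $\hat y_1$ at $R+\rmi s$, and of $M\hat y_1$ at $-R+\rmi s$, are $O(\rme^{-\kappa s})$. Transport along the horizontal segment between these points is bounded for real $\kappa$. Thus $B=O(\rme^{-2\kappa s})$. By \eref{B2}, the indicator of $\Phi$ is negative at $\arg\kappa=0$.

The function $\Phi$ is bounded for $|\arg\kappa|<\pi/2$. The function $\rho^2/(\sigma_1\sigma_3)-1$ is bounded for $0<\arg\kappa<\pi$, and by \eref{glue} it is $\approx\Phi$ on the overlap. If their indicators were finite, they would join to a function $h\leq0$ on $(-\pi/2,\pi)$ with $h''+h\geq0$ and $h(0)<0$. This contradicts (P2). Hence $\Phi\approx0$. By \eref{B2} and (P1), $B\approx0$ throughout $\Sigma_1$.

Now \eref{glue} gives $W(\hat y_0,M\hat y_0)\approx0$ for $\im E>0$ and $W(\hat y_2,M\hat y_2)\approx0$ for $\im E<0$. By (P1), both relations hold throughout $\Sigma_0$. In the basis $\hat y_0,\hat y_2$, whose Wronskian has size $|\kappa|$, the off-diagonal entries of $M$ are therefore $\approx0$. One diagonal entry is $\rho/\sigma_1$, which tends to $1$. Since $\det M=1$, the other is $\approx\sigma_1/\rho$.

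Thus $\Tr M\to2$ in $\Sigma_0$. As $\Tr M$ is entire of finite order, it equals $2$ identically. It follows that $(\rho/\sigma_1-1)^2\approx0$, so $M-I\approx0$ in $\Sigma_0$. The entries of $M-I$ are entire of exponential type in $\kappa$, so they vanish by (P1).
\end{proof}

At a large eigenvalue we now have $y_2=c\,y_0$. The constant $c=W(y_1,y_2)/W(y_1,y_0)$ is the same as for the oscillator, by \eref{adj}. Form \eref{ab} with $\varrho=1$, using $y_0,y_2$ in place of $y,z$ and $u_0,u_2$ in place of $y^0,z^0$. For fixed real $x$, the functions $a$ and $b$ have finite order in $E$, and their poles lie in a fixed finite set and are simple. By \eref{LG} they are bounded in $\Sigma_0$. So they are rational in $E$, and as in section 4.3 we obtain a monic operator $\cD$ with
\[ (-\partial_x^2+V)\,\cD=\cD\,(-\partial_x^2+x^2). \]

The kernel of $\cD$ is annihilated by a polynomial in the oscillator Hamiltonian, so it consists of entire functions. Hence the coefficients of $\cD$ are meromorphic on $\C$, and $V-x^2$ is $-2$ times the second logarithmic derivative of the Wronskian of the kernel. In particular, the finite singularities of the equation are regular. For all but finitely many $E$, every solution is the image under $\cD$ of an entire function. By continuity, the monodromy about each pole is trivial for all $E$, and all solutions are meromorphic.

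Oblomkov's theorem \cite{Obl} states that a rational potential $x^2+O(1)$ for which all solutions are meromorphic, for all $E$, has the form \eref{VH}. This proves theorem \ref{thH}.

\section{Superintegrability}

\subsection{Degeneracy and integrals of motion}

We prove theorem \ref{thP}. By \eref{levels}, each $n$ contributes at most one state to a given level. Two states with $n\neq n'$ can share a level only if
\be\label{coin} 2k(n-n')+k(\varepsilon_n-\varepsilon_{n'})\in2\Z. \ee

Suppose that $k$ is irrational, and fix an integer $g$. Since $\varepsilon_n\to0$, condition \eref{coin} fails for large $n,n'$ with $0<|n-n'|\leq g$. Only $O(E)$ values of $n$ occur below the energy $E$. So $d(E)\leq C_g+CE/g$, with $C$ independent of $g$. Hence (i) implies (ii).

Let $k=p/q$. For large $n,n'$, condition \eref{coin} forces $\varepsilon_n=\varepsilon_{n'}$, because its other terms lie in $(2/q)\Z$. In the first case of proposition \ref{dich} the multiplicities are therefore bounded. So (ii) implies the second case, and theorem \ref{thJ} gives (iii).

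If (iii) holds, take $n_0$ large. For any $J$, the $J+1$ states
\[ (m,n)=(p(J-j),\,n_0+qj),\qquad 0\leq j\leq J, \]
have the same energy, which is $O(J)$. This gives (i).

Finally, let $H_k^0$ be the TTW Hamiltonian. For rational $k$ it has an integral $Y_0$ with $[L_0,Y_0]\neq0$ \cite{KKM}. The operator $\cD$ and its formal transpose $\cD^t$ act on the angle only, so
\[ H_k\cD=\cD H_k^0,\qquad \cD^tH_k=H_k^0\cD^t. \]
As in the forward--backward construction of \cite{PTV}, set
\be\label{Y} Y=\cD\,Y_0\,\cD^t. \ee
Then $[H_k,Y]=0$ and $[L,Y]=\cD[L_0,Y_0]\cD^t$. The latter is nonzero, since differential operators with analytic coefficients on a connected domain have no zero divisors. This completes the proof of theorem \ref{thP}.

\subsection{Degeneracy without exceptional polynomials}

Let $\alpha,\beta$ be integers. We show that analyticity of $w$ alone is then insufficient. For an eigenfunction $\varphi_n$ of $L$, put $I_{nm}=\int_0^\theta\varphi_n\varphi_m\,\rmd\theta$. For $t>0$, the confluent Darboux transformation \cite{AM,GGML}
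\[ S\mapsto S-2\partial_\theta^2\log(1+tI_{nn}),\qquad \varphi_m\mapsto\varphi_m-\frac{t\varphi_nI_{nm}}{1+tI_{nn}} \]
preserves the spectrum. It multiplies $c_n$ by $1+t\|\varphi_n\|^2$ and leaves the other $c_m$ unchanged.

The form $G^2\rmd\theta$ is a constant multiple of $(1-x)^\alpha(1+x)^\beta\rmd x$. So if $w$ is holomorphic near a closed ellipse with foci $\pm1$, then so is $I_{nn}$. For small $t$ the new potential again has the form \eref{S}, and $w$ changes by $O(t)$ on the ellipse.

Start from $w=0$ and apply this transformation once for each even $n$, with parameters so small that the changes are summable. The limit $w$ is analytic, and $H_k$ has exactly the TTW spectrum. However, $c_n/c_n^0$ equals $1$ for odd $n$ and differs from $1$ for even $n$. By proposition \ref{norm}, $w$ is not a rational function bounded at infinity. So (b) holds in theorem \ref{thJ}, while (c) fails.

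\subsection{Cartesian systems}

Let $H=-\nabla^2+V_1(x_1)+V_2(x_2)$, where $V_1,V_2$ are real rational confining potentials without real poles. Denote their levels by $E_m$ and $F_n$. Suppose that, for large $m$ and $n$, the energy $E_m+F_n$ depends only on $pm+qn$, where $p,q$ are positive integers. Then $E_{m+q}-E_m=F_{n+p}-F_n$ is constant. By theorem \ref{thH}, both potentials are exceptional Hermite extensions of oscillators, and their frequencies have the ratio $p:q$.

The anisotropic oscillator with this ratio is superintegrable \cite{JH}. Formula \eref{Y}, with $\cD$ the product of the two intertwining operators, shows that $H$ is superintegrable too. Systems of the kind constructed in \cite{MQ} are thus the only ones in this class with the degeneracy pattern of the oscillator.

\section{Conclusions}

Within the classes considered here, the construction of superintegrable systems from exceptional polynomials accounts for every system with the degeneracy of the TTW model or of a resonant oscillator. The energy levels determine the norming constants up to a rational factor. From these data one obtains a Darboux transformation, the exceptional polynomials and the additional integral.

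The radial oscillator entered the analysis of degeneracy only through \eref{levels}. For the Coulomb term $-K/r$, the bound-state energies are functions of $m+k\sqrt{\lambda_n}$. The same proof therefore gives the equivalence of (ii) and (iii) for the Coulomb family mentioned in \cite{PTV}.

Three cases are not settled by our arguments. The first is that of integer $\alpha$ and $\beta$ with $w$ rational and unbounded at infinity, where the solutions $f^\pm$ of section 4.2 are not available. The second is the half-line analogue of theorem \ref{thH}, which should characterize the exceptional Laguerre polynomials. The third is that of angular potentials which are not of the form \eref{S}, where the Painlev\'e VI systems of \cite{EWY,MaPo,MaPa} would have to be taken into account.

\section*{References}
\begin{thebibliography}{99}
\bibitem{JH} Jauch J M and Hill E L 1940 On the problem of degeneracy in quantum mechanics {\it Phys. Rev.} {\bf 57} 641
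\bibitem{MPW} Miller W Jr, Post S and Winternitz P 2013 Classical and quantum superintegrability with applications {\it J. Phys. A} {\bf 46} 423001
\bibitem{TTW} Tremblay F, Turbiner A V and Winternitz P 2009 An infinite family of solvable and integrable quantum systems on a plane {\it J. Phys. A} {\bf 42} 242001
\bibitem{KKM} Kalnins E G, Kress J M and Miller W Jr 2011 A recurrence relation approach to higher order quantum superintegrability {\it SIGMA} {\bf 7} 031
\bibitem{GKM} G\'omez-Ullate D, Kamran N and Milson R 2009 An extended class of orthogonal polynomials defined by a Sturm--Liouville problem {\it J. Math. Anal. Appl.} {\bf 359} 352
\bibitem{PTV} Post S, Tsujimoto S and Vinet L 2012 Families of superintegrable Hamiltonians constructed from exceptional polynomials, arXiv:1206.0480
\bibitem{MQ} Marquette I and Quesne C 2012 New families of superintegrable systems from Hermite and Laguerre exceptional orthogonal polynomials, arXiv:1211.2957
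\bibitem{EWY} Escobar-Ruiz A M, Winternitz P and Yurdu\c{s}en \.{I} 2018 General $N$th-order superintegrable systems separating in polar coordinates, arXiv:1806.06849
\bibitem{MaPo} Marquette I and Post S 2026 Painlev\'e VI superintegrability and Heun--Racah algebras, arXiv:2611.00322
\bibitem{MaPa} Marquette I and Parr A J L 2026 Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117
\bibitem{GGM} Garc\'ia-Ferrero M \'A, G\'omez-Ullate D and Milson R 2019 A Bochner type characterization theorem for exceptional orthogonal polynomials {\it J. Math. Anal. Appl.} {\bf 472} 584
\bibitem{GGMJ} Garc\'ia-Ferrero M \'A, G\'omez-Ullate D and Milson R 2024 Classification of exceptional Jacobi polynomials, arXiv:2409.02656
\bibitem{MT} McKean H P and Trubowitz E 1982 The spectral class of the quantum-mechanical harmonic oscillator {\it Commun. Math. Phys.} {\bf 82} 471
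\bibitem{CV} Chalykh O A and Veselov A P 2005 A remark on rational isochronous potentials {\it J. Nonlinear Math. Phys.} {\bf 12} (suppl.~1) 179
\bibitem{DEK} Dubov S Yu, Eleonskii V M and Kulagin N E 1994 Equidistant spectra of anharmonic oscillators {\it Chaos} {\bf 4} 47
\bibitem{Adler} Adler V E 1994 A modification of Crum's method {\it Theor. Math. Phys.} {\bf 101} 1381
\bibitem{GGrM} G\'omez-Ullate D, Grandati Y and Milson R 2014 Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials {\it J. Phys. A} {\bf 47} 015203
\bibitem{Obl} Oblomkov A A 1999 Monodromy-free Schr\"odinger operators with quadratically increasing potentials {\it Theor. Math. Phys.} {\bf 121} 1574
\bibitem{Borg} Borg G 1946 Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe {\it Acta Math.} {\bf 78} 1
\bibitem{Hoch} Hochstadt H 1973 The inverse Sturm--Liouville problem {\it Commun. Pure Appl. Math.} {\bf 26} 715
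\bibitem{Mar} Marchenko V A 1986 {\it Sturm--Liouville Operators and Applications} (Basel: Birkh\"auser)
\bibitem{Gas} Gasymov M G 1980 Spectral analysis of a class of second-order non-self-adjoint differential operators {\it Funct. Anal. Appl.} {\bf 14} 11
\bibitem{Sib} Sibuya Y 1975 {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (Amsterdam: North-Holland)
\bibitem{Vor} Voros A 1983 The return of the quartic oscillator. The complex WKB method {\it Ann. Inst. H. Poincar\'e A} {\bf 39} 211
\bibitem{Lev} Levin B Ya 1964 {\it Distribution of Zeros of Entire Functions} (Providence, RI: American Mathematical Society)
\bibitem{Olv} Olver F W J 1974 {\it Asymptotics and Special Functions} (New York: Academic)
\bibitem{AM} Abraham P B and Moses H E 1980 Changes in potentials due to changes in the point spectrum: anharmonic oscillators with exact solutions {\it Phys. Rev. A} {\bf 22} 1333
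\bibitem{GGML} Garc\'ia-Ferrero M \'A, G\'omez-Ullate D and Milson R 2021 Exceptional Legendre polynomials and confluent Darboux transformations {\it SIGMA} {\bf 17} 016
\end{thebibliography}

\end{document}
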